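\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\haus}{{\cal H}^{1}}
\newcommand{\dive}{\mathop{\rm div}\nolimits}
\newcommand{\Om}{\Omega}
\newcommand{\qed}{\hfill$\Box$}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE A short proof of local minimality for Mumford-Shah

\vspace{.3cm}

critical points with rectilinear discontinuity sets}

\vspace{1cm}

\begin{minipage}[t]{11.5cm}
\centerline{\bf Abstract}
\noindent
Dal Maso, Mora, and Morini showed that a solution of the Euler conditions for
the planar Mumford-Shah functional which jumps across a segment minimizes the
functional, for its own boundary values, near each point. We obtain this theorem
by applying the divergence theorem to one explicit vector field, a trigonometric
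polynomial in the competitor. No assumption on the tangential derivatives of the
solution is needed.
\end{minipage}
\end{center}

\section{Introduction}

For a bounded Lipschitz open set $U\subset\R^2$, the homogeneous Mumford-Shah
functional \cite{MS} is
\begin{equation}\label{F}
F(v,U):=\int_U|\nabla v|^2\,dx\,dy+\haus(S_v\cap U),\qquad v\in SBV(U).
\end{equation}
Here $\nabla v$ and $S_v$ are the approximate gradient and the approximate
discontinuity set of $v$, and $\haus$ is the length measure (see \cite{AFP}).
One calls $w\in SBV(U)$ a {\it Dirichlet minimizer\/} in $U$ when
$F(w,U)\le F(v,U)$ for all $v\in SBV(U)$ whose trace on $\partial U$ agrees with
that of $w$.

For a function $w$ on an open set $\Om$ which jumps across a straight segment
$S$, the Euler conditions of (\ref{F}) read:
\begin{description}
\item[(a)] $\Delta w=0$ in $\Om\setminus S$;
\item[(b)] both one-sided normal derivatives of $w$ on $S$ are zero;
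\item[(c)] the two one-sided tangential derivatives of $w$ on $S$ have the same
square.
\end{description}
Since $F$ is not convex, these conditions do not force minimality in $\Om$.
Dal Maso, Mora, and Morini \cite{DMM} proved that they do force it in a small
neighbourhood of each point, when $S=S_w$ joins two points of $\partial\Om$ and
the first and second tangential derivatives of $w$ do not vanish on $S$. They
used the calibration method of Alberti, Bouchitt\'e, and Dal Maso \cite{ABD}.
Their calibration is assembled from five pieces in conformal coordinates, and is
verified through a Hessian computation in three variables. Mora and Morini
\cite{MM} removed the restriction on the derivatives, and treated analytic curves
and neighbourhoods of whole arcs, by means of a calibration in seven pieces built
from the solutions of several Cauchy problems. Minimality in thin tubular
neighbourhoods was also obtained by Bonacini and Morini \cite{BM}, whose approach
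rests on the second variation and on the regularity theory for quasi-minimizers.

The aim of this note is a short proof of the theorem of \cite{DMM}, without the
restriction on the derivatives. The statement is contained in \cite{MM}; the
contribution is the proof, which uses nothing about $SBV$ beyond the chain rule
and the divergence theorem. To each competitor $v$ we attach a planar vector
field $X$, given by the single formula (\ref{X}). Its length is at most $1/2$, so
that its jumps are paid for by $\haus(S_v)$, and its divergence is paid for by
the Dirichlet integral. The formula is designed for functions with small gradient
whose jump is an odd multiple of $\pi$. A dilation and a fold of the real line
reduce every case to this one.

The underlying principle is that of \cite{ABD}: the field $X$ comes from a
potential of a calibration, although no result on calibrations is invoked.
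Confining the potential to a disc of diameter one is in the spirit of the paired
calibrations of Lawlor and Morgan \cite{LM}. Extensions of the normal whose
length drops quadratically away from the interface are familiar from the work of
Fischer, Hensel, Laux, and Simon (see, e.g., \cite{FHLS}), and our use of Young's
inequality is the device of Modica and Mortola \cite{MoMo}.

Section 2 collects the standard facts we need. Section 3 treats the normalized
situation (Theorem \ref{model}), and Section 4 deduces the main result
(Theorem \ref{main}).

\section{Preliminary results}

Let $U\subset\R^2$ be a bounded Lipschitz open set with outer unit normal $\nu$,
and let $e_2:=(0,1)$.

\medskip\noindent
{\it Chain rule\/} (\cite[Theorems 3.96 and 3.99]{AFP}). If $v\in SBV(U)$ and
$\psi:\R\to\R$ is Lipschitz with constant $L$, then $\psi(v)\in SBV(U)$,
$S_{\psi(v)}\subset S_v$, and $|\nabla\psi(v)|\le L|\nabla v|$ a.e. If $\psi$ is
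also $C^1$, then $\nabla\psi(v)=\psi'(v)\nabla v$ a.e. Since traces are
approximate limits, the trace of $\psi(v)$ is $\psi$ applied to the trace of $v$.

\medskip\noindent
{\it Divergence theorem\/} (\cite[Section 5.3]{EG}). For $X\in SBV(U;\R^2)$ let
$\dive X$ denote the trace of the matrix $\nabla X$, and let $X^\pm$ be the
one-sided limits of $X$ on $S_X$, oriented by the unit normal $\nu_X$. Then
$$\int_{\partial U}X\cdot\nu\,d\haus
=\int_U\dive X\,dx\,dy+\int_{S_X}(X^+-X^-)\cdot\nu_X\,d\haus.$$
In particular, if $|X|\le1/2$ a.e., then $|X^+-X^-|\le1$ and
\begin{equation}\label{gauss}
\int_{\partial U}X\cdot\nu\,d\haus\le\int_U\dive X\,dx\,dy+\haus(S_X).
\end{equation}

\medskip\noindent
{\it Invariances.} Dirichlet minimality is unaffected by rigid motions of the
plane, by adding a constant to $w$, and by changing the sign of $w$. For $r>0$ put
\begin{equation}\label{scale}
v_r(x,y):=r^{-1/2}v(rx,ry).
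\end{equation}
Then $F(v_r,U)=r^{-1}F(v,rU)$. Hence $w$ is a Dirichlet minimizer in $rU$ if and
only if $w_r$ is one in $U$.

\medskip\noindent
{\it Local form of the solutions\/} (cf.\ \cite[Section 2]{DMM}). Conditions (a),
(b), and (c) are understood for functions which are $C^1$ up to $S$ from either
side. Assume that they hold in a disc $D$ centred at the origin, with
$S=D\cap\{y=0\}$, and that the upper trace $w(0,0+)$ is zero. Put $J:=w(0,0-)$.
By (a), (b), and the reflection principle, the restrictions of $w$ to the upper
and lower half-discs extend to harmonic functions $u$ and $\tilde u$ on $D$, with
$\partial_yu=\partial_y\tilde u=0$ on $S$. By (c), the product of the analytic
functions $\partial_x(\tilde u-u)$ and $\partial_x(\tilde u+u)$ vanishes on $S$,
so one of them vanishes identically on $S$. For the corresponding function
$h=\tilde u\mp u$, the holomorphic function $\partial_xh-i\partial_yh$ is zero on
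$S$, hence on $D$. Thus $h=J$, and one of the following holds:
\begin{eqnarray}
w=u\ \hbox{ for }y>0, & \quad & w=J+u\ \hbox{ for }y<0; \label{plus}\\
w=u\ \hbox{ for }y>0, & \quad & w=J-u\ \hbox{ for }y<0. \label{minus}
\end{eqnarray}

\section{A model case}

Throughout this section $B$ is the open disc of radius $1/2$ centred at the
origin. Part (i) of the next theorem, which takes care of the points outside the
discontinuity set, is known from \cite{ABD}; it comes out of the same
computation as part (ii).

\begin{theorem}\label{model}
Let $u$ be harmonic near $\overline B$, with $|\nabla u|\le1/32$ in $B$. Then $w$
is a Dirichlet minimizer in $B$ in each of the following cases:
\begin{description}
\item[(i)] $w=u$;
\item[(ii)] $w=u$ for $y>0$ and $w=u+k\pi$ for $y<0$, where $k$ is an odd integer
and $|\partial_yu|\le|y|/32$ in $B$.
\end{description}
\end{theorem}

{\bf Proof.}
Set $n:=0$ in case (i) and $n:=(2xy,\,1-y^2)$ in case (ii). In both cases we have
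in $B$
\begin{equation}\label{n}
\dive n=0,\qquad |n|^2\le1-y^2,\qquad |n\cdot\nabla u|\le\tfrac1{16}|y|.
\end{equation}
Indeed, in case (ii), $|n|^2=1-y^2(2-4x^2-y^2)$ with $4x^2+y^2\le1$, and
$|n\cdot\nabla u|\le|y|\,|\partial_xu|+|\partial_yu|$.

Let $v\in SBV(B)$ have the same trace as $w$. Put
$$f:=v-u,\qquad s:=\sin f,\qquad c:=\cos f,$$
and define
\begin{equation}\label{X}
X:=\tfrac12\,c\,n+2sc\,\nabla u-\tfrac14\,s^2y\,e_2.
\end{equation}
Each term is a smooth Lipschitz function of $f$ times a field which is smooth on
$\overline B$. Therefore $X\in SBV(B;\R^2)$ and $S_X\subset S_f=S_v$. We estimate
in turn the length, the divergence, and the flux of $X$.

\medskip
{\it Length.} Write $2X=c\,n+s\,Y$, where $Y:=4c\,\nabla u-\frac12sy\,e_2$. We
have $|Y|\le\frac18+\frac14<\frac12$ and, by (\ref{n}),
$|n\cdot Y|\le\frac14|y|+\frac12|y|=\frac34|y|$. Since
$\frac32|scy|\le c^2y^2+\frac9{16}s^2$, it follows that
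\begin{equation}\label{length}
4|X|^2\le c^2(1-y^2)+\tfrac32|scy|+\tfrac14s^2\le c^2+\tfrac{13}{16}s^2\le1.
\end{equation}

\medskip
{\it Divergence.} The fields $n$, $\nabla u$, $y\,e_2$ have divergence $0$, $0$,
$1$. The derivatives with respect to $f$ of their coefficients in (\ref{X}) are
$-\frac12s$, $2-4s^2$, $-\frac12sc$. By the chain rule,
$$\dive X=2\nabla u\cdot\nabla f-s\,Z\cdot\nabla f-\tfrac14s^2,
\qquad\hbox{where}\quad Z:=\tfrac12n+4s\,\nabla u+\tfrac12cy\,e_2.$$
As $|Z|\le\frac12+\frac18+\frac14<1$, we have
$|s\,Z\cdot\nabla f|\le|\nabla f|^2+\frac14s^2$. Hence, a.e.\ in $B$,
\begin{equation}\label{div}
\dive X\le2\nabla u\cdot\nabla f+|\nabla f|^2=|\nabla v|^2-|\nabla u|^2.
\end{equation}

\medskip
{\it Flux.} On $\partial B$ we have $f=w-u$, so that $s=0$ and $X=\frac12c\,n$.
In case (i) this is zero. In case (ii), as $k$ is odd, $X=\frac12n$ on the upper
half-circle and $X=-\frac12n$ on the lower one. The field $n$ is divergence free
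and equals $e_2$ on the diameter $B\cap\{y=0\}$, which has length $1$. Its
outward fluxes through the two half-circles are therefore $1$ and $-1$,
respectively. In both cases
\begin{equation}\label{flux}
\int_{\partial B}X\cdot\nu\,d\haus=\haus(S_w\cap B).
\end{equation}

By (\ref{length}) we may apply (\ref{gauss}). Together with (\ref{div}) and
(\ref{flux}), it gives
$$\haus(S_w\cap B)\le\int_B\bigl(|\nabla v|^2-|\nabla u|^2\bigr)\,dx\,dy
+\haus(S_v).$$
Since $\nabla w=\nabla u$ a.e., this is the inequality $F(w,B)\le F(v,B)$. \qed

\medskip
{\bf Remark.} The first term of (\ref{X}) produces the flux, and the second one
produces the mixed term $2\nabla u\cdot\nabla f$. The third one supplies the
negative divergence $-s^2/4$ which absorbs the remainder. The last two terms can
increase $|X|^2$ by a quantity of order $|sy|$, and this is why $n$ is taken
shorter than $e_2$ away from the axis. To see the link with \cite{ABD}, let
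$\Phi(x,y,z)$ be the right-hand side of (\ref{X}) with $f=z-u(x,y)$. Then
$$\bigl(\partial_z\Phi,\,-\dive_{x,y}\Phi-|\nabla u|^2\bigr)
=\bigl(2\nabla u-sZ,\ |\nabla u-\tfrac12sZ|^2+\tfrac14s^2(1-|Z|^2)\bigr)$$
is a calibration for $w$ which is smooth on all of $B\times\R$ and periodic
in $z$.

\section{The general case}

We can now prove the main result. It includes Theorems 3.1, 3.2, 4.1, and 4.2 of
\cite{DMM}.

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be open, let $S$ be the part in $\Om$ of a segment with
endpoints on $\partial\Om$, and let $w$ satisfy {\rm(a)}, {\rm(b)}, and {\rm(c)}.
Let $P$ be either a point of $\Om\setminus S$, or a point of $S$ at which the two
traces of $w$ are different. Then $w$ is a Dirichlet minimizer of (\ref{F}) in
some open disc centred at $P$. In particular, if $S_w=S$, this holds for every
$P\in\Om$.
\end{theorem}

{\bf Proof.}
We take $P$ as the origin and use the notation (\ref{scale}).

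If $P\notin S$, then for small $r$ the function $w_r$ is harmonic near
$\overline B$, and $|\nabla w_r|=O(r^{1/2})$ uniformly in $B$. By Theorem
\ref{model}(i), $w$ is a Dirichlet minimizer in $rB$ for small $r$.

If $P\in S$, we may suppose that $S$ lies on the $x$-axis and that $w(0,0+)=0$.
Near $P$ the function $w$ then has the form (\ref{plus}) or (\ref{minus}), with
$u$ harmonic, $u(0,0)=0$, $\partial_yu(x,0)=0$, and $J\ne0$. Replacing $w$ by
$-w$ if necessary, we may also suppose that $J>0$.

\medskip
{\it Case\/} (\ref{plus}). For a positive odd integer $k$ let $r:=(J/(k\pi))^2$.
Then $w_r=u_r$ for $y>0$ and $w_r=u_r+k\pi$ for $y<0$. Let $M$ bound $|\nabla u|$
and $|\partial_y^2u|$ near the origin. Since $\partial_yu(x,0)=0$, for large $k$
we have
$$|\nabla u_r|\le Mr^{1/2},\qquad|\partial_yu_r|\le Mr^{3/2}|y|
\qquad\hbox{in }B.$$
So Theorem \ref{model}(ii) applies to $w_r$ for all large odd $k$, and $w$ is a
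Dirichlet minimizer in arbitrarily small discs centred at $P$.

\medskip
{\it Case\/} (\ref{minus}). We fold the real line by the $1$-Lipschitz map
$$T(t):=\min\{t,\ \tfrac43J-t\}.$$
In a small disc $D$ centred at $P$ we have $|u|<J/3$. There $w<\frac23J$ for
$y>0$ and $w>\frac23J$ for $y<0$, so that
$$T(w)=u\ \hbox{ for }y>0,\qquad T(w)=\tfrac13J+u\ \hbox{ for }y<0.$$
By the previous case, $T(w)$ is a Dirichlet minimizer in some disc
$U\subset\subset D$ centred at $P$. Moreover $F(w,U)=F(T(w),U)$, because both
functions have gradient of length $|\nabla u|$ and jump exactly on
$U\cap\{y=0\}$. If $v\in SBV(U)$ has the same trace as $w$, then $T(v)$ has the
same trace as $T(w)$, and therefore
$$F(w,U)=F(T(w),U)\le F(T(v),U)\le F(v,U),$$
the last inequality being a consequence of the chain rule. \qed

\medskip
{\bf Remark.} The two traces at $P\in S$ have to be assumed different: the
function equal to $x$ for $y>0$ and to $-x$ for $y<0$ satisfies (a), (b), and
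(c), but is not a Dirichlet minimizer in any neighbourhood of the origin (see the
remark after Theorem 3.1 in \cite{DMM}).

\end{document}
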